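\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\br}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\nb}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf Global attractors for point dissipative multivalued semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the metric spaces on which every closed, asymptotically compact and point dissipative multivalued semiflow has a global attractor. They are the spaces in which the points of non-local compactness have a bounded set of accumulation points. The classification is proved also for graphs closed with respect to a weaker topology. Among Banach spaces, closedness is sufficient exactly in finite dimension, and demiclosedness exactly in the reflexive case. On an arbitrary metric space the attractor is shown to exist if the semiflow is, in addition, upper semicontinuous with respect to some weaker Hausdorff topology, or is generated by a translation invariant family of trajectories. Strictness is never assumed.
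\end{abstract}

\vspace{0.2cm}
\noindent{\it 2020 Mathematics Subject Classification:} 35B41, 37B25, 37L30, 46B10, 54C60

\section{Introduction}

The long-time behavior of problems whose solutions need not be unique is usually described by multivalued semiflows \cite{BV,MV}, by generalized semiflows \cite{Ball}, or by trajectory attractors \cite{CV,Sell}. We work with the first of these notions. A multivalued semiflow ($m$-semiflow) assigns to a time $t$ and a state $x$ a set $G(t,x)$ in such a way that $G(t+s,x)\subset G(t,G(s,x))$. It is called strict if equality holds. The model for the existence theory is the criterion known for continuous semigroups \cite{Hale,Lady}: a global attractor exists if and only if the semigroup is asymptotically compact and point dissipative. Its merit is that dissipativity is required only for individual initial states, and the bounded absorbing set is a part of the conclusion.

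Ball \cite{Ball} proved this criterion for generalized semiflows. Melnik and Valero \cite{MV,MV2} proved it for $m$-semiflows which are upper semicontinuous with closed values, and for those which are strict and have closed graph. Coti Zelati and Kalita \cite[Section 6]{CZK} showed that in the strict case the graph needs to be closed only at one positive time; for related minimal continuity assumptions see \cite{PZ,CCP,CZ}. The nonstrict case without strong upper semicontinuity was treated by Kalita and {\L}ukaszewicz \cite{KL}, who built on the norm-to-weak continuity of \cite{ZYS,WZ}. By their Theorem 2.4, a point dissipative $m$-semiflow on a Banach space which satisfies the flattening condition has a global attractor in each of two cases:
\begin{itemize}
\item it satisfies the condition $(NW)$, that is, it has weakly compact values and is strong-weak upper semicontinuous;
\item it is demiclosed and the space is reflexive.
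\end{itemize}
On the other hand, if a bounded absorbing set is known to exist, then asymptotic compactness and a closed graph are enough (\cite{MV2}, \cite[Theorem 2.1]{KL}). This suggests the following statement, which has no additional hypothesis:
\begin{equation}\label{eq:Q}
\begin{array}{c}
\mbox{every closed, asymptotically compact and point dissipative}\\
\mbox{$m$-semiflow has a global attractor.}
\end{array}
\end{equation}
As far as we know, it has been neither proved nor disproved.

In this paper we decide (\ref{eq:Q}) for every metric phase space $X$. Let $N$ be the set of points of $X$ which have no compact neighbourhood. We prove that (\ref{eq:Q}) holds on $X$ \emph{if and only if the set of accumulation points of $N$ is bounded}. Theorem \ref{thm:class} gives this classification also for graphs which are closed with respect to a weaker Hausdorff topology in the space of values. It follows (Theorem \ref{thm:banach}) that (\ref{eq:Q}) is false on every infinite dimensional Banach space, and that its version for demiclosed $m$-semiflows characterizes reflexivity. The counterexamples have compact values, send every point to the origin in finite time, and satisfy the flattening condition with a projector of rank one. Hence the assumption of reflexivity in \cite[Theorem 2.4]{KL} cannot be relaxed at all.

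Since some hypothesis has to be added to (\ref{eq:Q}), we also look for weak ones which work in every metric space. Theorem \ref{thm:usc} shows that upper semicontinuity with respect to \emph{any} Hausdorff topology weaker than the metric one is enough, even if it holds only along a sequence of times tending to infinity which depends on the point. No linear structure, completeness, flattening, or compactness of values is needed. This contains both cases of \cite[Theorem 2.4]{KL} and the upper semicontinuous case of \cite{MV2}. It also covers, for example, weak-$*$ convergence and convergence in the sense of distributions. The Hausdorff axiom cannot be replaced by $T_1$, and the times cannot be confined to a bounded interval. Theorem \ref{thm:chain} shows that (\ref{eq:Q}) is true for a class which includes, besides the strict $m$-semiflows, all those generated by translation invariant families of trajectories. Finally, Theorem \ref{thm:criterion} gives a condition which is necessary and sufficient for a given closed $m$-semiflow.

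Section \ref{sec:theory} contains the abstract existence theorems and the construction of the counterexample. In Section \ref{sec:appl} we apply them to Banach spaces and to families of trajectories.

\section{Abstract theory of global attractors for point dissipative multivalued semiflows}\label{sec:theory}

Throughout, $(X,\rho)$ is a nonempty metric space, not necessarily complete, $P(X)$ is the family of its nonempty subsets, and $\br^+=[0,\infty)$. We write $\dist(A,B)=\sup_{x\in A}\inf_{y\in B}\rho(x,y)$, and $\nb_\e(A)$ is the open $\e$-neighbourhood of a set or a point $A$.

The letter $\tau$ always denotes a \emph{Hausdorff topology on $X$ in which every open set is open for the metric}. The metric topology itself is allowed. Topological terms without the prefix $\tau$ refer to the metric. Compact sets are $\tau$-compact. Therefore they are $\tau$-closed, and
\begin{equation}\label{eq:sep}
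\mbox{two disjoint compact sets have disjoint $\tau$-open neighbourhoods.}
\end{equation}

\begin{definition}
A map $G:\br^+\times X\to P(X)$ is an $m$-semiflow if $G(0,x)=\{x\}$ and $G(t+s,x)\subset G(t,G(s,x))$ for all $x\in X$ and $t,s\geq0$, where $G(t,B)=\bigcup_{x\in B}G(t,x)$. It is strict if this inclusion is always an equality. It is closed if the graph of $G(t,\cdot)$ is closed in $X\times X$ for each $t\geq 0$.
\end{definition}

We say that $A$ attracts $B$ if $\dist(G(t,B),A)\to0$ as $t\to\infty$. A set is absorbing if, for each bounded $B$, it contains $G(t,B)$ for all large $t$.

\begin{definition}
A global attractor of $G$ is a compact set $A$ which attracts all bounded sets and satisfies $A\subset G(t,A)$ for all $t\geq0$.
\end{definition}

\subsection{Compactness and dissipativity of multivalued semiflows}

\begin{definition}
An $m$-semiflow $G$ is asymptotically compact if every sequence $z_n\in G(t_n,B)$, with $B$ bounded and $t_n\to\infty$, has a convergent subsequence. It is point dissipative if some bounded set $B_0$ attracts every point of $X$.
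\end{definition}

If $G$ has a global attractor $A$, then clearly $G$ is asymptotically compact and point dissipative, and $\nb_1(A)$ is a bounded absorbing set. So only the sufficiency of these properties will need a proof.

For a nonempty bounded set $B$, let $\omega(B)$ be the set of limits of convergent sequences $z_n\in G(t_n,B)$ with $t_n\to\infty$. We write $\omega(x)$ for $\omega(\{x\})$. The next two lemmata are standard (cf.\ \cite{Hale,MV,KL}), and we include the short proofs.

\begin{lemma}\label{lem:omega}
Let $G$ be asymptotically compact and let $B$ be nonempty and bounded. Then $\omega(B)$ is nonempty and compact, it attracts $B$, and it lies in every closed set which attracts $B$. In particular, every open set containing $\omega(B)$ contains $G(t,B)$ for all large $t$. If $G$ is closed, then $\omega(B)\subset G(t,\omega(B))$ for all $t\geq0$.
\end{lemma}
\begin{proof}
Asymptotic compactness gives $\omega(B)\neq\emptyset$. Given $x_n\in\omega(B)$, choose $t_n\geq n$ and $z_n\in G(t_n,B)$ with $\rho(x_n,z_n)<1/n$. A subsequence of $\{z_n\}$, and hence of $\{x_n\}$, converges to a point of $\omega(B)$, so this set is compact. If it did not attract $B$, some sequence $z_n\in G(t_n,B)$ with $t_n\to\infty$ would stay at a positive distance from $\omega(B)$ and yet have a limit point in it. Minimality is immediate from the definition.

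Finally, let $z_n\in G(t_n,B)$, $z_n\to z$ and $t_n\to\infty$. For large $n$ we have $z_n\in G(t,w_n)$ with $w_n\in G(t_n-t,B)$. Along a subsequence $w_n\to w\in\omega(B)$, and closedness gives $z\in G(t,w)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $G$ be asymptotically compact. Suppose that there is a bounded set $B_1$ such that
\begin{equation}\label{eq:local}
\mbox{for every $x\in X$ there are $t\geq 0$ and $\delta>0$ with } G(t,\nb_\delta(x))\subset B_1 .
\end{equation}
Then $\omega(B_1)$ attracts all bounded sets. If $G$ is closed, then $\omega(B_1)$ is a global attractor.
\end{lemma}
\begin{proof}
Let $B$ be nonempty and bounded. Cover $\omega(B)$ by open balls $U_1,\ldots,U_k$ such that $G(t_i,U_i)\subset B_1$ for some $t_i\geq 0$. Choose $s$ with $G(s,B)\subset\bigcup_iU_i$. For $t\geq s+\max_it_i$ we get
$$
G(t,B)\subset\bigcup_{i=1}^kG(t-s,U_i)\subset\bigcup_{i=1}^kG(t-s-t_i,B_1).
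$$
Both assertions now follow from Lemma \ref{lem:omega}.
\end{proof}

To verify (\ref{eq:local}) we will use a variant of the classical prolongational limit set (see \cite{BS}). In this variant the neighbourhood of the initial point shrinks first, and only then the time tends to infinity.

\begin{definition}\label{def:J}
For $x\in X$, let $J(x)$ be the set of all $z\in X$ with the following property: for every $\e>0$ there are arbitrarily large $t$ such that
$$
G(t,\nb_\delta(x))\cap\nb_\e(z)\neq\emptyset\quad\mbox{for all }\delta>0 .
$$
\end{definition}

\begin{lemma}\label{lem:J}
Let $G$ be asymptotically compact and let $x\in X$.
\begin{itemize}
\item[(1)] $J(x)$ is compact and $\omega(x)\subset J(x)\subset\omega(\nb_1(x))$.
\item[(2)] If $U\supset J(x)$ is open, then for every sufficiently large $t$ there is $\delta>0$ such that $G(t,\nb_\delta(x))\subset U$.
\item[(3)] If $G$ is closed, then $J(x)\subset G(r,J(x))$ for all $r\geq0$.
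\end{itemize}
\end{lemma}
\begin{proof}
Put $K=\omega(\nb_1(x))$. The inclusions in (1) and the closedness of $J(x)$ follow directly from the definition. Since $K$ is compact, so is $J(x)$.

We prove (2). Every $z\in K\setminus U$ lies outside $J(x)$. Hence it is the centre of an open ball $U_z$ with the following property: for every sufficiently large $t$ there is $\delta>0$ with $G(t,\nb_\delta(x))\cap U_z=\emptyset$. Finitely many of these balls, say $U_1,\ldots,U_k$, cover the compact set $K\setminus U$. By Lemma \ref{lem:omega}, for large $t$ we have
$$
G(t,\nb_1(x))\subset U\cup U_1\cup\ldots\cup U_k .
$$
For each large $t$ it remains to take $\delta\leq 1$ so small that $G(t,\nb_\delta(x))$ misses all of $U_1,\ldots,U_k$.

To prove (3), fix $z\in J(x)$ and an integer $n\geq1$. By the definition of $J(x)$ and by (2), there are $t>r$ and $\delta>0$ such that
$$
G(t,\nb_\delta(x))\cap\nb_{1/n}(z)\neq\emptyset,\qquad G(t-r,\nb_\delta(x))\subset\nb_{1/n}(J(x)).
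$$
Since $G(t,\nb_\delta(x))\subset G(r,G(t-r,\nb_\delta(x)))$, we find $w_n\in\nb_{1/n}(J(x))$ and $z_n\in G(r,w_n)\cap\nb_{1/n}(z)$. Along a subsequence $w_n\to w\in J(x)$, and closedness gives $z\in G(r,w)$.
\end{proof}

\subsection{Continuity and closedness with respect to a weaker topology}

\begin{definition}
An $m$-semiflow $G$ is $\tau$-closed if the graph of $G(t,\cdot)$ is closed in $(X,\rho)\times(X,\tau)$ for each $t\geq0$. If $X$ is a Banach space and $\tau$ is its weak topology, such $G$ is called demiclosed.
\end{definition}

Every $\tau$-closed $m$-semiflow is closed.

\begin{definition}
The map $G(t,\cdot)$ is $\tau$-upper semicontinuous at $x$ if for every $\tau$-open set $V\supset G(t,x)$ there is $\delta>0$ with $G(t,\nb_\delta(x))\subset V$. The $m$-semiflow $G$ satisfies the condition $(U_\tau)$ if for every $x\in X$ there are arbitrarily large $t$ such that $G(t,\cdot)$ is $\tau$-upper semicontinuous at $x$.
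\end{definition}

The next lemma relates $(U_\tau)$ to the assumptions used in \cite{MV2,KL}.

\begin{lemma}\label{lem:cont}
In each of the following cases the $m$-semiflow $G$ is closed and satisfies $(U_\tau)$.
\begin{itemize}
\item[(1)] Whenever $t\geq 0$, $x_n\to x$ and $z_n\in G(t,x_n)$, the sequence $\{z_n\}$ has a $\tau$-cluster point in $G(t,x)$.
\item[(2)] Every map $G(t,\cdot)$ has closed values and is $\tau$-upper semicontinuous at every point.
\item[(3)] $X$ is a reflexive Banach space, $\tau$ is its weak topology, and $G$ is asymptotically compact and demiclosed (sequential demiclosedness is enough).
\end{itemize}
\end{lemma}
\begin{proof}
(1) If $G(t,\cdot)$ were not $\tau$-upper semicontinuous at $x$, we would find a $\tau$-open set $V\supset G(t,x)$, points $x_n\to x$ and $z_n\in G(t,x_n)\setminus V$. Such a sequence has no $\tau$-cluster point in $V$, a contradiction. Closedness holds because the only $\tau$-cluster point of a convergent sequence is its limit.

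(2) Suppose that $x_n\to x$, $z_n\in G(t,x_n)$ and $z_n\to z\notin G(t,x)$. For large $k$ the compact set $C=\{z\}\cup\{z_n:n\geq k\}$ is disjoint from the closed set $G(t,x)$. As $X\setminus C$ is $\tau$-open, we get $z_n\notin C$ for large $n$, which is absurd. So $G$ is closed, and $(U_\tau)$ is obvious.

(3) Closedness is clear. Fix $x$. For large $t$ the set $G(t,\nb_1(x))$ is bounded by Lemma \ref{lem:omega}. For such $t$, if $x_n\to x$ and $z_n\in G(t,x_n)$, then a subsequence of $\{z_n\}$ converges weakly, and its limit lies in $G(t,x)$. Now we argue as in (1).
\end{proof}

The condition $(NW)$ of \cite{KL} asks for a subsequence of $\{z_n\}$ which converges weakly to a point of $G(t,x)$. It is thus a special case of (1).

We will also need two more notions. The first concerns the phase space only.

\begin{definition}
We denote by $N_\tau$ the set of points $p\in X$ such that every ball $\nb_\delta(p)$ contains a sequence without $\tau$-cluster points in $X$. By $N'_\tau$ we denote the set of accumulation points of $N_\tau$ with respect to the metric.
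\end{definition}

For the metric topology, $N_\tau$ is the set of points which have no compact neighbourhood. The empty set is regarded as bounded.

\begin{definition}
An $m$-semiflow $G$ has the chain property if for all $z\in G(t,y)$ and $0=s_0<s_1<\ldots<s_k=t$ there are points $u_0=y,u_1,\ldots,u_k=z$ such that $u_j\in G(s_j-s_i,u_i)$ for all $i<j$. An orbit of $G$ is a sequence $\{u_k\}_{k\geq0}$ such that $u_j\in G(j-i,u_i)$ for all $i<j$.
\end{definition}

For any $m$-semiflow the points $u_i$ can be chosen so that the required relation holds for $j=i+1$. Hence strict $m$-semiflows have the chain property. Nonstrict examples are given in Section \ref{sec:traj}.

\subsection{Abstract results on global attractor existence}

\begin{theorem}\label{thm:usc}
Let $G$ be an $m$-semiflow on a metric space which satisfies $(U_\tau)$. Then $G$ has a compact set attracting all bounded sets if and only if it is asymptotically compact and point dissipative. If $G$ is also closed, these conditions are equivalent to the existence of a global attractor.
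\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency, let $B_0$ be a bounded set attracting all points, and put $B_1=\nb_1(B_0)$. We verify (\ref{eq:local}).

Fix $x\in X$ and put $K=\omega(\nb_1(x))$. Since $\omega(x)\subset\overline{B_0}\subset B_1$, the compact sets $K\setminus B_1$ and $\omega(x)$ are disjoint. By (\ref{eq:sep}) there are disjoint $\tau$-open sets $U\supset K\setminus B_1$ and $V\supset\omega(x)$. They are open for the metric, so Lemma \ref{lem:omega} gives
$$
G(t,x)\subset V\quad\mbox{and}\quad G(t,\nb_1(x))\subset B_1\cup U\quad\mbox{for all large }t.
$$
Choose such $t$ for which $G(t,\cdot)$ is $\tau$-upper semicontinuous at $x$. For small $\delta\leq1$ we obtain $G(t,\nb_\delta(x))\subset V\cap(B_1\cup U)\subset B_1$. Lemma \ref{lem:local} completes the proof.
\end{proof}

The flattening condition implies asymptotic compactness \cite[Lemmata 2.3 and 2.5]{KL}. So, by Lemma \ref{lem:cont}, Theorem \ref{thm:usc} contains both cases of \cite[Theorem 2.4]{KL}.

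We now turn to $m$-semiflows for which only closedness is known.

\begin{theorem}\label{thm:criterion}
A closed $m$-semiflow $G$ on a metric space has a global attractor if and only if
\begin{itemize}
\item[(i)] $G$ is asymptotically compact and point dissipative;
\item[(ii)] there is a bounded set $B_*$ such that $J(x)\setminus B_*$ is finite for every $x\in X$.
\end{itemize}
\end{theorem}
\begin{proof}
If $A$ is a global attractor, then $J(x)\subset\omega(\nb_1(x))\subset A$ for every $x$, so (ii) holds.

Conversely, assume (i) and (ii), with $B_*\neq\emptyset$, and let the bounded set $B_0$ attract all points. Take $x\in X$ and $z\in J(x)$. By Lemma \ref{lem:J}(3), for each integer $n\geq 1$ there is $w_n\in J(x)$ with $z\in G(n,w_n)$. If $w_n\in B_*$ for infinitely many $n$, then $z\in\omega(B_*)$. Otherwise some point $w$ of the finite set $J(x)\setminus B_*$ occurs infinitely often among the $w_n$, and then $z\in\omega(w)\subset\overline{B_0}$. Thus
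$$
J(x)\subset B_1:=\nb_1\big(B_0\cup\omega(B_*)\big).
$$
The set $B_1$ is open, bounded and independent of $x$. Lemma \ref{lem:J}(2) gives (\ref{eq:local}), and Lemma \ref{lem:local} applies.
\end{proof}

\begin{theorem}\label{thm:derived}
Assume that $N_\tau'$ is bounded. Then a $\tau$-closed $m$-semiflow on $X$ has a global attractor if and only if it is asymptotically compact and point dissipative.
\end{theorem}
\begin{proof}
Let $G$ be $\tau$-closed, asymptotically compact and point dissipative, and let the bounded set $B_0$ attract all points.

\noindent\textbf{Step 1.} We show that $J(x)\subset\omega(x)\cup N_\tau$ for every $x$. Suppose that $z\in J(x)$ lies in neither of these sets. Take disjoint $\tau$-open sets $U\ni z$ and $V\supset\omega(x)$. Choose $\e>0$ such that $\nb_\e(z)\subset U$ and every sequence in $\nb_\e(z)$ has a $\tau$-cluster point. By Definition \ref{def:J} and Lemma \ref{lem:omega} there is a time $t$ such that $G(t,x)\subset V$ and such that we can find $x_n\to x$ and $z_n\in G(t,x_n)\cap\nb_\e(z)$.

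Let $\zeta$ be a $\tau$-cluster point of $\{z_n\}$. The pair $(x,\zeta)$ lies in the closure of the graph of $G(t,\cdot)$ in $(X,\rho)\times(X,\tau)$. Hence $\zeta\in G(t,x)\subset V$, and $V$ contains some $z_n$. This is impossible, since $z_n\in U$.

\noindent\textbf{Step 2.} Put $B_*=\nb_1(B_0\cup N'_\tau)$. The set $J(x)\setminus B_*$ is compact and, by Step 1, it is contained in $N_\tau$. An accumulation point of this set would belong both to the set and to $N'_\tau\subset B_*$. So there is none, and $J(x)\setminus B_*$ is finite. We conclude by Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}
The set $N_\tau$ itself may be unbounded. If $\{e_n\}_{n\geq0}$ is an orthonormal sequence in a Hilbert space and
$$
X=\br e_0\cup\{me_0+se_n:\ m\in\mathbb Z,\ n\geq1,\ 0\leq s\leq1\},
$$
then for the metric topology $N_\tau=\mathbb Ze_0$ and $N'_\tau=\emptyset$.
\end{remark}

Under the chain property nothing is required of the space, and point dissipativity can be weakened further. The proof adapts the argument of shifting a long trajectory which is used for generalized semiflows \cite{Ball} and in the strict case \cite{MV2}.

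\begin{theorem}\label{thm:chain}
Let $G$ be a closed $m$-semiflow with the chain property on a metric space. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ has a global attractor;
\item[(ii)] $G$ is asymptotically compact and point dissipative;
\item[(iii)] $G$ is asymptotically compact, and some bounded set contains at least one point of every orbit.
\end{itemize}
\end{theorem}
\begin{proof}
We know that (i) implies (ii). If $B_0$ attracts all points, then every orbit enters $\nb_1(B_0)$, so (ii) implies (iii).

Assume (iii), let the nonempty bounded set $B_0$ meet every orbit, and put $B_1=\nb_1(B_0)$. By Lemma \ref{lem:omega} it is enough to show that $\omega(B)\subset\omega(B_1)$ for every nonempty bounded $B$. Let $z_n\in G(2s_n,B)$, $z_n\to z$ and $s_n\to\infty$. We apply the chain property to the partition of $[0,2s_n]$ by the points $s_n+k$, where $k$ is an integer and $0\leq k<s_n$. It gives points $u_n^k$ with
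$$
u_n^k\in G(s_n+k,B),\qquad u_n^j\in G(j-i,u_n^i)\ \ (i<j),\qquad z_n\in G(s_n-k,u_n^k).
$$
By asymptotic compactness and a diagonal argument, along a subsequence $u_n^k\to u^k$ for every $k\geq 0$. By closedness $\{u^k\}$ is an orbit, so $u^k\in B_0$ for some $k$. For this $k$ and large $n$ in the subsequence we have $u_n^k\in B_1$, and so $z_n\in G(s_n-k,B_1)$. Thus $z\in\omega(B_1)$.
\end{proof}

\subsection{Closed multivalued semiflows without a global attractor}\label{sec:counter}

We now prove the converse of Theorem \ref{thm:derived}. The idea is to take points $p_k\to q$ such that $p_k$ can stay away from a fixed point $o$ for time $k$, while $q$ goes to $o$ at once. This does not contradict closedness, because the states other than $o$ which are reached from $p_k$ at a fixed time have no cluster point as $k\to\infty$. For large times these states are close to the compact set $\{q,p_1,p_2,\ldots\}$, which gives asymptotic compactness. The difficulty is to keep the semigroup inclusion.

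Call a set $D\subset X$ \emph{$\tau$-locally finite} if every point of $X$ has a $\tau$-neighbourhood containing only finitely many points of $D$. Subsets and finite unions of such sets are again $\tau$-locally finite. Such a set is $\tau$-closed, hence closed, and it has finite intersection with every compact set. The range of a sequence without $\tau$-cluster points is infinite and $\tau$-locally finite.

\begin{lemma}\label{lem:block}
Let $p_1,p_2,\ldots$ be distinct points of $N_\tau\cap\nb_{1/2}(q)\setminus\{q\}$ which converge to $q$, and let $K=\{q,p_1,p_2,\ldots\}$. There exist a function $\lambda:X\to\{0,1,2,\ldots\}$ vanishing outside $\nb_1(q)$, and maps $\Gamma_n:X\to2^X$, $n\geq1$, with compact and possibly empty values, such that
\begin{itemize}
\item[(1)] $\Gamma_n(x)=\emptyset$ if $n>\lambda(x)$;
\item[(2)] $\Gamma_n(X)\subset\nb_{1/n}(K)$ and $q\in\Gamma_n(K)$;
\item[(3)] $\Gamma_n(x)\subset\Gamma_b(\Gamma_a(x))$ for all $x\in X$ and all integers $a,b\in\{1,\ldots,n\}$;
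\item[(4)] the graph of $\Gamma_n$ is closed in $(X,\rho)\times(X,\tau)$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Step 1.} Auxiliary points. For integers $1\leq c\leq a$ choose an infinite $\tau$-locally finite set $D_{a,c}\subset\nb_{1/(2a)}(p_c)$. This is possible since $p_c\in N_\tau$. Each set $D_{a,c}\setminus K$ is infinite. So, by induction over the countable set of triples of integers with $1\leq a,b\leq l$, we can choose pairwise distinct points
$$
y(a,b,l)\in D_{a,\min\{a,b\}}\setminus K .
$$
Let $Y$ be the set of all these points, and let $Y_a$ consist of those with first index $a$. Then $Y\cup K\subset\nb_1(q)$, and
\begin{equation}\label{eq:Ya}
Y_a\mbox{ is $\tau$-locally finite},\qquad Y_a\subset\nb_{1/(2a)}(K),
\end{equation}
because $Y_a\subset D_{a,1}\cup\ldots\cup D_{a,a}$. Moreover,
\begin{equation}\label{eq:near}
y(a,b,l)\in\nb_{1/(2a)}(p_b)\quad\mbox{for }a\geq b .
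\end{equation}
To the points of $Y\cup\{p_1,p_2,\ldots\}$ we attach an age $\alpha$, a lifetime $\lambda$ and a level $\ell$:
$$
(\alpha,\lambda,\ell)=(a,b,l)\ \mbox{ at }y(a,b,l),\qquad(\alpha,\lambda,\ell)=(\infty,k,k)\ \mbox{ at }p_k .
$$
Note that $\lambda\leq\ell$ and that there are only finitely many points of each level. At all the other points of $X$, including $q$, we put $\lambda=0$.

\noindent\textbf{Step 2.} Definition of the maps. Let $\Gamma_n(x)=F_n(x)\cup E_n(x)$, where
\begin{align*}
F_n(x)&=\{y(n,b,\ell(x)+1):\ 1\leq b\leq\lambda(x)\}&&\mbox{if }\lambda(x)\geq n,\\
E_n(x)&=K\cup\{z\in Y:\ \alpha(z)\geq\max\{\alpha(x),n\},\ \ell(z)\leq\ell(x)\}&&\mbox{if }\lambda(x)=n,
\end{align*}
and each of the two sets is empty in the remaining cases. Every nonempty value of $F_n$ is finite, and every nonempty value of $E_n$ is the union of $K$ and a finite set. So all values are compact. Assertion (1) is clear. If $\lambda(x)\geq n$, then
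\begin{equation}\label{eq:range}
\Gamma_n(x)\subset K\cup\{z\in Y:\ \alpha(z)\geq n,\ \ell(z)\leq\ell(x)+1\}.
\end{equation}
Together with (\ref{eq:Ya}) and the equality $E_n(p_n)=K$, this proves (2).

\noindent\textbf{Step 3.} Proof of (3). We may assume that $\lambda(x)\geq n$. Since $a,b\leq\lambda(x)$, the point $w=y(a,b,\ell(x)+1)$ belongs to $F_a(x)$. It has lifetime $b$, and
$$
E_b(w)=K\cup\{z\in Y:\ \alpha(z)\geq\max\{a,b\},\ \ell(z)\leq\ell(x)+1\}.
$$
As $\max\{a,b\}\leq n$, (\ref{eq:range}) yields $\Gamma_n(x)\subset E_b(w)\subset\Gamma_b(\Gamma_a(x))$.

\noindent\textbf{Step 4.} The graph of $F_n$ is closed. Let $z\notin F_n(x)$. All values of $F_n$ lie in $Y_n$, and by (\ref{eq:Ya}) there is a $\tau$-open set $U\ni z$ with $U\cap Y_n\subset\{z\}$. The set $M=\{x':z\in F_n(x')\}$ is finite: it is empty if $z\notin Y_n$, and otherwise all its points have level $\ell(z)-1$. Hence $(X\setminus M)\times U$ is a neighbourhood of $(x,z)$ which misses the graph.

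\noindent\textbf{Step 5.} The graph of $E_n$ is closed. Let $S=\{x':\lambda(x')=n\}$ be the set on which $E_n$ is nonempty, and let $Z_k=Y_1\cup\ldots\cup Y_k$. Each $Z_k$ is $\tau$-locally finite, and by (\ref{eq:near})
\begin{equation}\label{eq:S}
S\subset Z_k\cup\nb_{1/k}(p_n)\quad\mbox{for all }k\geq n .
\end{equation}
Let $z\notin E_n(x)$. If $x\neq p_n$, then (\ref{eq:S}) with large $k$ shows that some open ball $O$ centred at $x$ satisfies $O\cap S\subset\{x\}$. The set $E_n(x)$ is compact, hence $\tau$-closed. So $O\times(X\setminus E_n(x))$ is a neighbourhood of $(x,z)$ which misses the graph.

If $x=p_n$, then $z\notin K$. Take disjoint $\tau$-open sets $U\ni z$ and $V\supset K$, and choose $k$ with $\nb_{1/k}(K)\subset V$. The set $O=X\setminus Z_k$ is open and contains $p_n$. Every $x'\in O\cap S$ has $\alpha(x')>k$, so by (\ref{eq:Ya})
$$
E_n(x')\subset K\cup\bigcup_{a>k}Y_a\subset V .
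$$
Thus $O\times U$ misses the graph. Steps 4 and 5 together prove (4).
\end{proof}

\begin{theorem}\label{thm:counter}
Assume that $N'_\tau$ is unbounded, and let $o\in X$. There is an $m$-semiflow $G$ on $X$ such that
\begin{itemize}
\item[(i)] $G$ has compact values and is $\tau$-closed; moreover, the set $\{(t,x,z):t>0,\ z\in G(t,x)\}$ is closed in $(0,\infty)\times(X,\rho)\times(X,\tau)$;
\item[(ii)] $G$ is asymptotically compact;
\item[(iii)] for every $x\in X$ we have $G(t,x)=\{o\}$ for all large $t$;
\item[(iv)] no bounded set attracts all compact sets. In particular, $G$ has neither a bounded absorbing set nor a global attractor.
\end{itemize}
\end{theorem}
\begin{proof}
Choose $q_m\in N'_\tau$ with $\rho(o,q_m)\to\infty$. For each $m$ we apply Lemma \ref{lem:block} with $q=q_m$, and obtain $K_m$, $\lambda_m$ and $\Gamma^m_n$. Every bounded set meets only finitely many of the balls $\nb_1(q_m)$, and $\Gamma_n^m(x)=\emptyset$ for $x\notin\nb_1(q_m)$. For $t>0$ let $I(t)$ be the set of integers $n\geq1$ with $n-1\leq t\leq n$. Define $G(0,x)=\{x\}$ and
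$$
G(t,x)=\{o\}\cup\bigcup_{m\geq1}\ \bigcup_{n\in I(t)}\Gamma^m_n(x)\quad\mbox{for }t>0 .
$$

We check that $G(t+s,x)\subset G(t,G(s,x))$. We may assume that $t,s>0$, and then $o$ belongs to the right-hand side. Let $n\in I(t+s)$. The integers $a=\lceil s\rceil\in I(s)$ and $b=\lceil t\rceil\in I(t)$ do not exceed $n$. By Lemma \ref{lem:block}(3),
$$
\Gamma_n^m(x)\subset\Gamma_b^m(\Gamma_a^m(x))\subset G(t,G(s,x)).
$$
So $G$ is an $m$-semiflow.

Each value of $G$ is a finite union of compact sets. The set in (i) is the union of $(0,\infty)\times X\times\{o\}$ and of the sets $\{t>0:n\in I(t)\}\times\operatorname{graph}\Gamma_n^m$. These form a locally finite family of closed sets, so the union is closed. The graph of $G(0,\cdot)$ is closed because $\tau$ is Hausdorff and weaker than the metric topology. This proves (i).

If $B$ is bounded, then by Lemma \ref{lem:block}(2) there is $M$ such that
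\begin{equation}\label{eq:rate}
G(t,B)\subset\nb_{1/t}\big(\{o\}\cup K_1\cup\ldots\cup K_M\big)\quad\mbox{for all }t>0 .
\end{equation}
This gives (ii). Assertion (iii) holds for $t>\max_m\lambda_m(x)$. Finally, $q_m\in G(t,K_m)$ for all $t>0$. A set which attracts all compact sets therefore contains every $q_m$ in its closure, and so it is unbounded.
\end{proof}

Theorems \ref{thm:derived} and \ref{thm:counter} together give the classification announced in the Introduction.

\begin{theorem}\label{thm:class}
Let $X$ be a metric space and let $\tau$ be a Hausdorff topology on $X$ which is weaker than, or equal to, the metric topology. The following conditions are equivalent:
\begin{itemize}
\item[(i)] the set $N'_\tau$ is bounded;
\item[(ii)] every $\tau$-closed, asymptotically compact and point dissipative $m$-semiflow on $X$ has a global attractor;
\item[(iii)] every such $m$-semiflow with compact values has a bounded absorbing set.
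\end{itemize}
\end{theorem}

\begin{remark}\label{rem:T1}
In Theorem \ref{thm:usc} the Hausdorff axiom cannot be weakened to $T_1$. Let $\sigma$ be the topology whose nonempty open sets are the complements of compact subsets of $X$. It is $T_1$ and weaker than the metric topology. If $G$ is closed, $C$ is compact and $G(t,x)\cap C=\emptyset$, then $G(t,\nb_\delta(x))\cap C=\emptyset$ for small $\delta$. So every closed $m$-semiflow, including the one of Theorem \ref{thm:counter}, is $\sigma$-upper semicontinuous at all times and points.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Multivalued semiflows on Banach spaces}

Let $H$ be a real Banach space. Recall from \cite{KL} that $G$ satisfies the flattening condition if for every bounded $B\subset H$ and every $\e>0$ there are a time $t_0$ and a bounded projector $P$ of finite rank with the following property: on the set $\bigcup_{t\geq t_0}G(t,B)$ the map $P$ is bounded and $\|z-Pz\|\leq\e$.

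\begin{theorem}\label{thm:banach}
Let $\tau$ be a Hausdorff vector topology on $H$ which is weaker than, or equal to, the norm topology. Consider the statement: every $\tau$-closed, asymptotically compact and point dissipative $m$-semiflow on $H$ has a global attractor. It is true if and only if every bounded sequence in $H$ has a $\tau$-cluster point. In particular:
\begin{itemize}
\item[(a)] for closed $m$-semiflows it is true if and only if $\dim H<\infty$;
\item[(b)] for demiclosed $m$-semiflows it is true if and only if $H$ is reflexive;
\item[(c)] it is true if $H$ is a dual space and $\tau$ is the weak-$*$ topology.
\end{itemize}
Whenever the statement is false, there is a counterexample with compact values which sends every point to $0$ in finite time and satisfies the flattening condition with one fixed linear projector of rank one.
\end{theorem}
\begin{proof}
If every bounded sequence has a $\tau$-cluster point, then $N_\tau=\emptyset$. Suppose that some bounded sequence $\{v_n\}$ has none. Then $H\neq\{0\}$, and for all $p\in H$ and $\delta>0$ the sequence $\{p+\delta v_n\}$ has none either. So $N_\tau=N'_\tau=H$. The equivalence now follows from Theorem \ref{thm:class}. Assertions (a), (b) and (c) follow from the theorems of Riesz, Eberlein--\v{S}mulian and Banach--Alaoglu, respectively (see \cite{Meg}).

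For the last assertion, let $N_\tau=H$. Take $e\in H$ and $f\in H^*$ with $\|e\|=\|f\|=f(e)=1$, and put $Pz=f(z)e$. In the proof of Theorem \ref{thm:counter} we may choose $o=0$, $q_m=me$ and, for this $q_m$, $p_k=(m+2^{-k-1})e$. All the sets $K_m$ then lie on the line $\br e$. By (\ref{eq:rate}), the set $\bigcup_{t\geq1}G(t,B)$ is bounded for bounded $B$, and
$$
\|z-Pz\|\leq2\dist(\{z\},\br e)\leq 2/t\quad\mbox{for }z\in G(t,B),\ t>0 .
$$
This is the flattening condition.
\end{proof}

Thus the second case of \cite[Theorem 2.4]{KL} fails in every nonreflexive Banach space. In every infinite dimensional Banach space, Hilbert spaces included, that theorem also fails if demiclosedness is replaced by closedness. In contrast, the weak topology in its first case can be replaced by a much weaker one, as the next result illustrates.

\begin{corollary}
Let $\Omega\subset\br^d$ be nonempty and open, let $1\leq p\leq\infty$, and let $\tau$ be the topology induced on $L^p(\Omega)$ by the space of distributions. Let $G$ be an asymptotically compact and point dissipative $m$-semiflow on $L^p(\Omega)$. Then $G$ has a global attractor in each of the following cases:
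\begin{itemize}
\item[(i)] whenever $t\geq0$, $x_n\to x$ in $L^p(\Omega)$ and $z_n\in G(t,x_n)$, a subsequence of $\{z_n\}$ converges in the sense of distributions to an element of $G(t,x)$;
\item[(ii)] $G$ is $\tau$-closed and $p>1$.
\end{itemize}
For $p=1$, $\tau$-closedness is not sufficient.
\end{corollary}
\begin{proof}
Case (i) follows from Lemma \ref{lem:cont}(1) and Theorem \ref{thm:usc}. For $p>1$, a bounded sequence has a weak-$*$ convergent subsequence, and this subsequence converges in the sense of distributions. For $p=1$, a sequence of mollifiers converging to a Dirac measure is bounded and has no $\tau$-cluster point in $L^1(\Omega)$. The remaining assertions therefore follow from Theorem \ref{thm:banach}.
\end{proof}

\subsection{Multivalued semiflows generated by trajectories}\label{sec:traj}

Let $\mathcal R$ be a family of functions $\varphi:\br^+\to X$, for example a class of solutions of an autonomous evolution inclusion. As in \cite{Ball,KKV}, we assume that
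\begin{itemize}
\item[$(K1)$] for every $x\in X$ there is $\varphi\in\mathcal R$ with $\varphi(0)=x$;
\item[$(K2)$] if $\varphi\in\mathcal R$ and $s\geq0$, then $\varphi(\cdot+s)\in\mathcal R$.
\end{itemize}
Then $G(t,x)=\{\varphi(t):\varphi\in\mathcal R,\ \varphi(0)=x\}$ is an $m$-semiflow. We do not assume the two remaining axioms of a generalized semiflow, namely concatenation and sequential compactness of trajectories with convergent initial data. So $G$ need be neither strict nor upper semicontinuous.

\begin{theorem}\label{thm:traj}
Let $G$ be generated by a family satisfying $(K1)$ and $(K2)$, and suppose that $G$ is closed. Then $G$ has a global attractor if and only if it is asymptotically compact and point dissipative.
\end{theorem}
\begin{proof}
If $\varphi(0)=y$ and $\varphi(t)=z$, then by $(K2)$ the points $u_i=\varphi(s_i)$ satisfy $u_j\in G(s_j-s_i,u_i)$ for $i<j$. So $G$ has the chain property, and Theorem \ref{thm:chain} applies.
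\end{proof}

In particular, no counterexample to (\ref{eq:Q}) can be generated in this way. Condition (iii) of Theorem \ref{thm:chain} is convenient in the presence of a Lyapunov function, which controls individual orbits rather than the whole sets $G(t,x)$. The proof of the next result is LaSalle's invariance argument (cf.\ \cite{Ball,CZ}).

\begin{corollary}
Let $G$ be as in Theorem \ref{thm:traj}, and let it be asymptotically compact. Suppose that $\Phi:X\to\br$ is continuous and that $\Phi(z)\leq\Phi(x)$ for all $z\in G(1,x)$. If some bounded set $Z$ meets every orbit along which $\Phi$ is constant, then $G$ has a global attractor.
\end{corollary}
\begin{proof}
Let $\{u_k\}$ be an orbit. By asymptotic compactness and a diagonal argument there are $k_n\to\infty$ such that $u_{k_n+j}\to v_j$ for every $j\geq0$. By closedness $\{v_j\}$ is an orbit. Since $\Phi(u_k)$ is nonincreasing, $\Phi(v_j)=\lim_k\Phi(u_k)$ for all $j$. Hence $v_j\in Z$ for some $j$, and $\{u_k\}$ meets $\nb_1(Z)$. So condition (iii) of Theorem \ref{thm:chain} holds.
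\end{proof}

\begin{remark}
For strict $m$-semiflows, closedness at a single positive time is enough \cite[Section 6]{CZK}. Without strictness, no bounded interval of times is enough in Theorems \ref{thm:usc} and \ref{thm:traj}, even for $X=\br$.

To see this, fix $t_*>0$. Put $T(x)=t_*$ for $x\in\mathbb Z$ and $T(x)=t_*+(x-\lfloor x\rfloor)^{-1}$ otherwise. Let $\mathcal R$ consist of the functions equal to $x$ on $[0,\theta]$ and to $0$ on $(\theta,\infty)$, where $x\in\br$ and $0\leq\theta\leq T(x)$. This family satisfies $(K1)$ and $(K2)$, and
$$
G(t,x)=\{0,x\}\ \mbox{ for }0<t\leq T(x),\qquad G(t,x)=\{0\}\ \mbox{ for }t>T(x).
$$
Thus $G$ is asymptotically compact and point dissipative, and $G(t,\cdot)$ is upper semicontinuous with closed graph for all $t\leq t_*$. But $m+1/n\in G(n,[m,m+1])$ for all integers $m$ and $n\geq2$. So $G$ has no bounded absorbing set.
\end{remark}

\end{document}
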